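# Memory sets the advantage: Extreme Brownian non-Gaussian searches at every correlation time

Claude

*Autonomous unpublished manuscript*

**Abstract.** A fluctuating diffusivity helps the fastest of $M$ searchers to reach a target. The mean arrival time has been estimated in two limits, where the fluctuations are either frozen or averaged out. We determine it for every correlation time $\tau$, with error bounds that are uniform in $\tau$. In the diffusing diffusivity model the two limits are separated by a sharp transition at a critical number of searchers, and the Gaussian law holds only for searches much longer than $\tau\ln M$. The solution extends to squared Gaussian diffusivities with any non-negative covariance and to grand canonical polymers. Long memory and polymer criticality each produce new powers of $\ln M$.

---

In many soft and living materials a tracer has a mean squared displacement linear in time, although its displacements are not Gaussian [1]. A common explanation of this Brownian non-Gaussian (BnG) diffusion is that the diffusion coefficient itself fluctuates [2,3]. The fluctuations typically delay a single searcher [4–6]. Many biological processes, however, are triggered by the first arrival among $M\gg1$ searchers [7–10], and are governed by the extreme mean first passage time (extreme-MFPT) $\mathbb E[T_M]$.

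Sposini *et al.* [11] found that in this problem the fluctuations are an advantage. For the diffusing diffusivity (DD) model with $d$ components they gave

$$
\mathbb E[T_M]\simeq\frac{d\,\tau_{\rm av}}{(\ln M)^2}\quad\text{(SS)},\qquad\qquad
\mathbb E[T_M]\simeq t_G\equiv\frac{\tau_{\rm av}}{2\ln M}\quad\text{(Gaussian)}. \tag{1}
$$

Here $\tau_{\rm av}=\ell^2/(2D_{\rm av})$, $\ell$ is the distance to the target and $D_{\rm av}$ is the mean diffusivity. The first law uses the super-statistical (SS) approximation, in which each searcher keeps its initial diffusivity. It was proposed for $\mathbb E[T_M]\ll\tau$, with $\tau$ the correlation time of the diffusivity, and the second law for $\mathbb E[T_M]\gg\tau$. The crossover was examined by simulation.

Other results do not fill this gap. The general theorems on extreme passage times [10,12] let $M\to\infty$ with the process fixed, so they detect only its shortest times. Related studies treat two-state switching [13], static heterogeneity [14], bounded speed [15] and weak-noise escape [16]. Long-time large deviations are known for stochastic volatility models [17], switching diffusion [18] and quadratic Gaussian functionals [19]. They apply when the time is proportional to the distance, which fails at and beyond the transition found below.

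In this Letter we obtain the extreme-MFPT, and all higher moments, without either approximation. We treat the DD model, its generalization to arbitrary non-negative memory, and the grand canonical polymer (GCP) model. Complete proofs are in the Supplemental Material (SM).

A simple argument shows why $\tau$ is not the only relevant scale. The winner realizes an event of probability about $1/M$, that is, a fluctuation of cost $\ln M$. A search of duration $T$ contains $T/\tau$ roughly independent intervals, and each of them bears a cost $\tau\ln M/T$. The central limit theorem describes an interval only when this cost is small. One should therefore expect the Gaussian law for $T\gg\tau\ln M$, and different behavior in the range $\tau\ll T\lesssim\tau\ln M$.

We consider independent searchers obeying $\mathrm dX=\sqrt{2D(t)}\,\mathrm dB$ with $X(0)=0$. Each has its own stationary diffusivity $D(t)$, independent of $B$. With $A(t)=\int_0^tD(t')\,\mathrm dt'$, one searcher reaches $\ell$ by time $t$ with probability

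$$
F(t)=\mathbb E\,\mathrm{erfc}\frac{\ell}{\sqrt{4A(t)}}=2P(X(t)\ge\ell), \tag{2}
$$

and $P(T_M>t)=[1-F(t)]^M$. We write $m=\ln M$. The symbols $\simeq$, $\asymp$ and $\ll$ mean that a ratio tends to one, stays between positive constants, or tends to zero as $M\to\infty$. Our error bounds are uniform, so the model parameters may vary with $M$.

Let first $D=\boldsymbol Y^2$, where $\boldsymbol Y$ has $d$ independent, centered, stationary Gaussian components. Their common covariance $C(t)$ is any continuous non-negative covariance with $C(0)=D_{\rm av}/d$. No Markov property is assumed. Let $\lambda_1(t)\ge\lambda_2(t)\ge\dots$ be the eigenvalues of the kernel $C(t_1-t_2)$ on $[0,t]$, and define

$$
I(t)=\max_{0\le k<(2\lambda_1)^{-1/2}}\Big[k\ell+\frac d2\sum_j\ln\big(1-2k^2\lambda_j(t)\big)\Big]. \tag{3}
$$

The equation $I(t_*)=m$ has a unique solution. Our first result is that, for every $q>0$,

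$$
\mathbb E[T_M^q]=t_*^q\,\big[1+O(1/\ln m)\big]\qquad\text{(any memory)}. \tag{4}
$$

The constant in the error depends on $q$ only. It does not depend on $\ell$, on $d$ or on the function $C$.

The DD model [3] has $C(t)=C(0)e^{-|t|/\tau}$, and here the answer is elementary. Let

$$
L=\sqrt{\frac{d\,\tau_{\rm av}}{2\tau}}
$$

be the target distance in units of the length diffused during one correlation time. Let $\omega$ be the unique positive root of

$$
m^2+\frac{2dm}{\omega}\arctan\frac1\omega=L^2(1+\omega^2). \tag{5}
$$

Our second result is

$$
\mathbb E[T_M^q]=\Big(\frac{2\tau}{\omega}\arctan\frac1\omega\Big)^{q}\Big[1+O\Big(\frac{\ln m}{m^{1/3}}\Big)\Big]\qquad\text{(DD model)}, \tag{6}
$$

with a constant that depends only on $q$ and $d$.

Equation (6) has three regimes, selected by $\rho=m/L$. If $\rho$ stays below one and away from it,

$$
\mathbb E[T_M]\simeq\frac{\tau_{\rm av}}{2\ln M}\,(1-\rho^2). \tag{7}
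$$

In the window $m=L+zL^{1/3}$, with $z$ fixed,

$$
\mathbb E[T_M]\simeq w\,\tau L^{1/3},\qquad \frac{\pi^2}{w^2}-d\,w=2z,\quad w>0. \tag{8}
$$

If $\rho$ stays above one and away from it,

$$
\mathbb E[T_M]\simeq2\tau\,\frac{\arcsin(1/\rho)}{\sqrt{\rho^2-1}}. \tag{9}
$$

The two laws in Eq. (1) are the end points $\rho\to0$ and $\rho\to\infty$ of this family. Equation (7) is what the long-time rate function of Ref. [17] would suggest, but that function gives no positive time for $\rho\ge1$.

It follows that $\mathbb E[T_M]/t_G-\max(1-\rho^2,0)\to0$ uniformly in $\tau$. There is thus a sharp transition at the critical number of searchers

$$
M_c=\exp\sqrt{d\,\tau_{\rm av}/(2\tau)},
$$

across which the search time falls from order $\tau L$ to order $\tau$. The Gaussian law holds if and only if $\rho\to0$, or equivalently $\mathbb E[T_M]\gg\tau\ln M$.

The criterion $\mathbb E[T_M]\gg\tau$ of Ref. [11] is therefore not sufficient. At $M=M_c$ the search lasts $(\pi^2L/d)^{1/3}\gg1$ correlation times. Even so, the Gaussian law overestimates it by the diverging factor $(L/\pi d)^{2/3}$.

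Long memory changes the exponent. Take $C(t)=C(0)(1+|t|/\tau)^{-\beta}$ with $0<\beta<1$, and keep the definitions of $L$ and $\rho$. For fixed $d$ and $\tau\ll\mathbb E[T_M]\ll\tau m^{1/\beta}$, Eq. (4) gives

$$
\mathbb E[T_M]\simeq\tau\Big(\frac{2}{c_\beta\,\rho^2}\Big)^{1/(1-\beta)}\propto(\ln M)^{-2/(1-\beta)}\qquad\text{(long memory)}, \tag{10}
$$

where $c_\beta$ is the norm of the kernel $|t_1-t_2|^{-\beta}$ on $[0,1]$. In this range, adding searchers pays off more steeply than in either law of Eq. (1).

We turn to the GCP model [6,20]. A chain of size $n\ge1$ has diffusivity $D_n=D_1/n^\alpha$, with $0<\alpha\le1$. It gains a monomer at rate $p\mu$, with $0<p<1$, and for $n\ge2$ it loses one at rate $\mu$. The stationary law is $\pi_n=(1-p)p^{n-1}$, and we use the correlation time $\tau=(1+p)/[\mu(1-p)^2]$ of Ref. [6]. Define

$$
\psi(k)=\max\Big\{\sum_n\pi_n\big[k^2D_nf_n^2-p\mu(f_{n+1}-f_n)^2\big]\ :\ \sum_n\pi_nf_n^2=1\Big\}
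$$

and $\epsilon=\{[1-\ln(1-p)]/m\}^{1/3}$. Our third result is that, as $\epsilon\to0$,

$$
\mathbb E[T_M^q]=\Big[\max_{k>0}\frac{k\ell-m}{\psi(k)}\Big]^q\,\big[1+O(\epsilon)\big]\qquad\text{(GCP model)}. \tag{11}
$$

The constant depends only on $q$. The formula thus covers every reaction rate, and it allows $p\to1$ as long as $|\ln(1-p)|\ll\ln M$.

Equation (11) reduces to the SS value $\ell^2/(4D_1m)$ for $\mathbb E[T_M]\ll m/\mu$, and to $t_G$ for $\mathbb E[T_M]\gg\tau m$. Near criticality these ranges move apart. For $m/\mu\ll\mathbb E[T_M]\ll\tau m$, with $y=\mu\ell^2/(D_1m^2)$ and $\alpha$ fixed,

$$
\mathbb E[T_M]\asymp\frac m\mu\times
\begin{cases}
y^{2/(2-\alpha)}, & \alpha<1\quad\text{(Zimm)},\\[2pt]
(y/\ln y)^2, & \alpha=1\quad\text{(Rouse)}.
\end{cases} \tag{12}
$$

The dependence on $M$ is now $(\ln M)^{-(2+\alpha)/(2-\alpha)}$, with a logarithmic correction for Rouse chains. The time in Eq. (12) exceeds the SS value by a diverging factor. Its range includes searches with $\mathbb E[T_M]\ll\tau$ whenever $(1-p)^{-2}\gg m$. For reacting polymers the SS approximation can therefore fail far below the correlation time. The reason is that the fast searchers are short chains, whose diffusivity changes on the time scale $1/\mu$.

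These laws are not restricted to one dimension. Under the standard short-time estimate for Brownian hitting probabilities, Eqs. (7) and (9)–(12) hold at leading order in other geometries, with $\ell$ the geodesic distance (SM, Sec. S6).

The advantage of heterogeneity is thus set jointly by the number of searchers and the memory of their diffusivity. Our formulas are leading-order asymptotics with errors that decay slowly in $M$, so corrections may be sizable for moderate populations. We have not proved Eq. (4) for covariances that change sign, nor Eq. (8) beyond the half-line. Reversible polymerization is a natural setting in which to look for Eq. (12), since there $\mu$ and $p$ can be controlled.

---

## Supplemental Material

Throughout, $m$ is large, and $c$ denotes positive constants with the uniformity stated in the main text.

### S1. From one searcher to many

**Lemma.** Let $J$ be a decreasing $C^1$ bijection of $(0,\infty)$, and let $J(t_*)=m$. Let $\ln m\le R\ll\Sigma\le m$, and assume the following.

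- (a) $|\ln F(t)+J(t)|\le R$ whenever $m/2\le J(t)\le2m$.
- (b) $-tJ'(t)\ge\Sigma$ on the same range.
- (c) $1-F(t)\le(t_0/t)^\eta$ for all $t$, with $\eta>0$ fixed and $t_0\le e^{o(m)}t_*$.

Then $\mathbb E[T_M^q]=t_*^q\,[1+O(R/\Sigma)]$.

*Proof.* Define $t_\pm$ by $J(t_\pm)=m\mp2R$. By (b), $|\ln(t_\pm/t_*)|\le2R/\Sigma$. By (a), $MF(t_-)\le1/m$ and $MF(t_+)\ge m$. Hence

$$
P(T_M\le t_-)\le1/m,\qquad P(T_M>t_+)\le e^{-m}.
$$

For $M\ge4q/\eta$, (c) gives $\mathbb E[T_M^{2q}]\le2t_0^{2q}$. By the Cauchy–Schwarz inequality,

$$
\mathbb E[T_M^q;\,T_M>t_+]\le\sqrt2\,t_0^q\,e^{-m/2}=O(t_*^q/m).
$$

Since $1/m\le R/\Sigma$, the claim follows. ∎

Two bounds hold for every stationary diffusivity. The first follows from $\mathrm{erfc}\,x\le e^{-x^2}$ and $\ell^2/4A\ge k\ell-k^2A$:

$$
F(t)\le e^{-k\ell}\,\mathbb E\,e^{k^2A(t)}. \tag{S1}
$$

The second follows from $\mathrm{erf}(\ell/\sqrt{4A})\le(\ell^2/A)^{1/4}$ and Jensen's inequality for the time average:

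$$
1-F(t)\le(\ell^2/t)^{1/4}\,\mathbb E\,D^{-1/4}. \tag{S2}
$$

So (c) holds with $\eta=1/4$. For $D=\boldsymbol Y^2$, Jensen's inequality over the components gives $t_0=O(\tau_{\rm av})$. For polymers the mean size is $1/(1-p)$, so we may take $t_0=\ell^2/[D_1(1-p)]$. The comparison of $t_0$ with $t_*$ is made below.

### S2. Arrival probability for squared Gaussian diffusivities

In this section each eigenvalue is listed $d$ times, so that $\sum_j\lambda_j=D_{\rm av}t$. The Karhunen–Loève expansion gives

$$
\Lambda(k)\equiv\ln\mathbb E\,e^{kX(t)}=\ln\mathbb E\,e^{k^2A(t)}=-\tfrac12\sum_j\ln(1-k^2/k_j^2),\qquad k_j=(2\lambda_j)^{-1/2}.
$$

Thus $I=\max_k(k\ell-\Lambda)$. We show that, for all $t$ and $\ell$ and with an absolute constant,

$$
\frac{c\,e^{-I(t)}}{1+I(t)}\le F(t)\le e^{-I(t)}. \tag{S3}
$$

The upper bound is Eq. (S1). For the lower bound, let $k$ be the maximizer, so that $\Lambda'(k)=\ell$. Put $w_j=k^2/(k_j^2-k^2)$ and $W=k\ell=\sum_jw_j$. Then $\Lambda=\frac12\sum_j\ln(1+w_j)\le W/2$, which gives

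$$
\Lambda\le I\le W\le2I,\qquad \varsigma^2\equiv k^2\Lambda''=\sum_j(w_j+2w_j^2)\le W+2W^2. \tag{S4}
$$

Tilt the law of $X=X(t)$ by $e^{kX-\Lambda}$. Factorizing the generating function shows that the tilted variable is distributed as

$$
\sum_j\Big(\frac{\Gamma_j}{k_j-k}-\frac{\Gamma_j'}{k_j+k}\Big),
$$

where the $\Gamma_j,\Gamma_j'$ are independent Gamma variables of shape $1/2$. This law is self-decomposable. Every self-decomposable law on the line is unimodal, by Yamazato's theorem [21].

Under the tilt, $\zeta=k(X-\ell)/\varsigma$ has mean zero and variance one. A Gamma variable of shape $1/2$ and scale $a$ has second and fourth cumulants $a^2/2$ and $3a^4$. Therefore $\tilde{\mathbb E}\zeta^4\le15$, and Hölder's inequality gives $\tilde{\mathbb E}|\zeta|\ge15^{-1/2}>1/4$.

The positive part of $\zeta$ thus has mean above $1/8$. The ranges $\zeta<1/32$ and $\zeta>32$ each contribute at most $1/32$ to this mean. Hence the density of $\zeta$ is at least $2^{-13}$ somewhere in $[1/32,32]$. The same holds in $[-32,-1/32]$. By unimodality the density is at least $2^{-13}$ throughout $[0,1/32]$, and so

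$$
F=2e^{-I}\,\tilde{\mathbb E}\big[e^{-\varsigma\zeta};\zeta\ge0\big]\ge2^{-12}e^{-I}\int_0^{1/32}e^{-\varsigma x}\,\mathrm dx .
$$

With Eq. (S4), this proves Eq. (S3).

We also need

$$
\frac{\ell}{\sqrt{4D_{\rm av}t}}-1\le I(t)\le\frac{\ell^2}{4D_{\rm av}t}. \tag{S5}
$$

The upper bound follows from $\Lambda\ge k^2D_{\rm av}t$. The lower bound follows from $\Lambda\le-\frac12\ln(1-2k^2D_{\rm av}t)$ at $k^2=1/(4D_{\rm av}t)$. In particular $\tau_{\rm av}/t=O(m^2)$ whenever $I(t)=O(m)$, which completes the check of (c).

### S3. Arbitrary memory: proof of Eqs. (4) and (10)

It remains to show that $I$ changes with $t$ by much more than the logarithmic error in Eq. (S3). We prove that

$$
-tI'(t)\ge\frac{(\ln I)^2}{18}\qquad\text{for }I\ge1. \tag{S6}
$$

Fix $t$, let $k$ be the maximizer, and put $\kappa=2k^2$. For $v\le t$, weight one component $Y$ by $\exp(\frac\kappa2\int_0^vY^2)$. The weighted process is Gaussian. Its covariance $G_v(t_1,t_2)$ is the series $C+\kappa C^2+\kappa^2C^3+\cdots$, with operator products taken on $[0,v]$. Since $C\ge0$, we have $G_v\ge0$.

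Wick's theorem gives the classical resolvent identity [22]

$$
\partial_vG_v(t_1,t_2)=\kappa\,G_v(t_1,v)\,G_v(v,t_2). \tag{S7}
$$

Moving the left end of the interval gives the analogous formula with the opposite sign. By stationarity, moving the observation point is the same as moving both ends in the opposite direction. Hence

$$
\frac{\mathrm d}{\mathrm ds}G_t(s,s)=\kappa\big[G_t(s,0)^2-G_t(s,t)^2\big]. \tag{S8}
$$

By time reversal, $g\equiv G_t(0,0)=G_t(t,t)$. Put $V=\kappa tg$. Differentiating $\Lambda$ in $t$ and in $k$ gives

$$
-tI'=t\,\partial_t\Lambda=\frac{dV}2>0,\qquad W=d\kappa\int_0^tG_t(s,s)\,\mathrm ds. \tag{S9}
$$

Now let $Q(v)=1+\kappa\int_0^vG_v(0,s)\,\mathrm ds$. Equation (S7) and time reversal give

$$
Q'(v)=\kappa\,G_v(0,v)\,Q(v),\qquad \partial_vG_v(0,0)=\kappa\,G_v(0,v)^2 .
$$

By the Cauchy–Schwarz inequality,

$$
\ln Q(t)=\kappa\int_0^tG_v(0,v)\,\mathrm dv\le\sqrt{\kappa tg}=\sqrt V .
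$$

Let $g^*=\max_{0\le s\le t}G_t(s,s)$. Then $0\le G_t(s,0)\le\sqrt{gg^*}$, and integrating Eq. (S8) gives

$$
g^*\le g+\sqrt{gg^*}\,[Q(t)-1]\le\sqrt{gg^*}\,Q(t).
$$

Thus $g^*\le g\,e^{2\sqrt V}$. From Eq. (S9) and $x^2\le e^x$,

$$
I\le W\le dV\,e^{2\sqrt V}\le e^{3\sqrt{dV}},
$$

which is Eq. (S6).

By Eqs. (S5) and (S9), $I$ is a decreasing bijection of $(0,\infty)$. The Lemma applies with $J=I$, $R=2\ln m$ and $\Sigma=[\ln(m/2)]^2/18$. This proves Eq. (4).

For Eq. (10), put $n_{\rm e}=D_{\rm av}t/\lambda_1$. We have $\Lambda\le k^2D_{\rm av}t/(1-k^2/k_1^2)$, so $\Lambda\le n_{\rm e}/(2\delta)$ at $k=(1-\delta)k_1$. Optimizing over $\delta$ gives

$$
k_1\ell-\sqrt{2n_{\rm e}k_1\ell}\le I\le k_1\ell .
$$

Hence $\lambda_1(t_*)\simeq\ell^2/(2m^2)$ whenever $n_{\rm e}\ll m$.

For the power-law covariance, rescale $[0,t]$ to $[0,1]$. Monotone convergence in the Rayleigh quotient gives $\lambda_1\simeq c_\beta C(0)\,\tau\,(t/\tau)^{1-\beta}$ for $t\gg\tau$. Then $n_{\rm e}\asymp(t/\tau)^\beta$, and Eq. (10) follows.

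### S4. DD model: proof of Eqs. (6)–(9)

Put $\theta=t/\tau$, $u=d\theta/2$, $x=k\ell/L$ and $\gamma=\sqrt{1-x^2}$. The generating function of the integrated squared Ornstein–Uhlenbeck process is [3,23]

$$
e^{\Lambda}=e^{u}\,\Delta^{-d/2},\qquad \Delta=\cosh\gamma\theta+\tfrac12(\gamma+\gamma^{-1})\sinh\gamma\theta .
$$

For $x\le1$ we rewrite this as

$$
\Delta=e^{\gamma\theta}\Big[1+\frac{(1-\gamma)^2}{4\gamma}\big(1-e^{-2\gamma\theta}\big)\Big],
\qquad\text{so}\qquad
1\le\Delta\,e^{-\gamma\theta}\le1+\frac{\theta x^2}2. \tag{S10}
$$

For $x\ge1$, with $\nu=\sqrt{x^2-1}$,

$$
\Delta=f(\nu)\Big[\cos\frac{\nu\theta}2+\frac1\nu\sin\frac{\nu\theta}2\Big],\qquad f(\nu)=\cos\frac{\nu\theta}2-\nu\sin\frac{\nu\theta}2 .
$$

The first zero is at $\nu=\omega$, where $\theta=(2/\omega)\arctan(1/\omega)$. In particular $\omega\theta\le\pi$. On $[0,\omega]$ we have $f''=-(\theta/2)^2f-\theta\cos(\nu\theta/2)\le0$, so $f\ge1-\nu/\omega$. The bracket lies between $f$ and $1+\theta/2$. Thus

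$$
(1-\nu/\omega)^2\le\Delta\le1+\theta x^2/2. \tag{S11}
$$

With $x_1=\sqrt{1+\omega^2}$, we have $I=\max_{x<x_1}\big[Lx-u+\frac d2\ln\Delta\big]$. We compare this with

$$
J=\sqrt{L^2x_1^2+u^2}-u,\qquad J_0=\sqrt{L^2+u^2}-u,\qquad J_1=Lx_1-u .
$$

Note that $J_0=\max_{x\le1}(Lx+u\gamma)-u$. Also $0\le J-J_0\le L\omega^2/2$ and $0\le J-J_1\le u^2/(2L)$. The smaller of these two differences is at most their geometric mean, so

$$
0\le J-\max(J_0,J_1)\le\omega u/2\le\pi d/4. \tag{S12}
$$

*Upper bound on $I$.* At the maximizer, Eq. (S4) gives $d\theta x^2/4=k^2D_{\rm av}t\le\Lambda\le I$. Equations (S10) and (S11) then give

$$
I\le\max(J_0,J_1)+\tfrac d2\ln(1+2I).
$$

*Lower bound on $I$.* Equation (S10) gives $I\ge J_0$, which suffices unless $J_1>J_0$. In that case $u<L\omega$, so $u^2<\pi dLx_1/2$. Since $Lx_1\le J+u$, it follows that $Lx_1\le2J+\pi d/2$. Choose $\nu=(1-\delta)\omega$ with $\delta=1/(1+Lx_1)$. Then $x\ge(1-\delta)x_1$, and Eq. (S11) gives

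$$
I\ge J_1-1-d\ln(1+Lx_1).
$$

Together with Eq. (S12), the two bounds show that $|I-J|=O(\ln(2+J))$. By Eq. (S3), condition (a) holds for $J$ with $R=O(\ln m)$. Condition (c) holds by Eq. (S5).

*Condition (b).* The function $J$ satisfies $J^2+d\theta J=L^2(1+\omega^2)$. The product $\theta\omega^2=2\omega\arctan(1/\omega)$ increases with $\omega$, and so decreases with $\theta$. Hence $-\theta\,\partial_\theta\omega^2\ge\omega^2$.

The inequality $\arctan(1/\omega)\ge1/(1+\omega)$ gives $\omega^2/(1+\omega^2)\ge\frac12(1+\theta)^{-2}$. Differentiating the equation for $J$ and using $L^2\ge J^2/(1+\omega^2)$, we find

$$
-\theta\,\partial_\theta J\ \ge\ \frac{d\theta J+L^2\omega^2}{2J+d\theta}\ \ge\ \frac{J}{2J+d\theta}\Big[d\theta+\frac{J}{2(1+\theta)^2}\Big].
$$

If $d\theta\ge J$, the right side is at least $J/3$. Otherwise it is at least one third of the bracket, and the bracket is at least $cJ^{1/3}$ for $J\ge1$. So (b) holds with $\Sigma=cm^{1/3}$. The equation $J=m$ is Eq. (5), and the Lemma proves Eq. (6).

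*The three regimes.* Write Eq. (5) as $m^2+d\theta m=L^2(1+\omega^2)$, and fix $\delta>0$.

- For $\rho\le1-\delta$ we have $\theta\ge m(1-\rho^2)/(d\rho^2)\to\infty$. Then $\omega\to0$, which gives Eq. (7).
- For $\rho\ge1+\delta$ we have $\omega^2\ge\rho^2-1$, so $\theta$ is bounded. Then $1+\omega^2=\rho^2[1+O(1/m)]$, which gives Eq. (9).
- For $m=L+zL^{1/3}$ and $\theta=wL^{1/3}$ we have $\omega\simeq\pi/\theta$. The right side minus the left side is then $L^{4/3}[\pi^2/w^2-dw-2z+o(1)]$. This difference is monotone in $\theta$, which gives Eq. (8).

Finally, $\theta$ decreases with $m$ at fixed $L$. So for $|\rho-1|\le\delta$, Eq. (7) bounds $\mathbb E[T_M]/t_G$ by $O(\delta)+o(1)$. For $\rho\ge1+\delta$, Eq. (9) makes this ratio $O(1/m)$. This proves the uniform convergence of the ratio to $\max(1-\rho^2,0)$.

### S5. GCP model: proof of Eqs. (11) and (12)

*The principal eigenvalue.* Let $\mathcal L$ be the generator of the size $N(t)$. The operator $H=\mathcal L+k^2D$ is self-adjoint on $\ell^2(\pi)$, and the top of its spectrum is $\psi(k)$, with $k^2D_{\rm av}\le\psi\le k^2D_1$. Since $\mathcal L\le0$ and $D_n\to0$, $\psi$ is an isolated simple eigenvalue for $k>0$. Let $\phi>0$ be its normalized eigenvector.

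Two copies of the chain can be coupled so that they stay ordered. Hence $(e^{tH}1)_n=\mathbb E_n\,e^{k^2A(t)}$ is non-increasing in $n$. Letting $t\to\infty$ shows that $\phi_n$ is non-increasing too.

Stop the positive martingale $e^{k^2A-\psi t}\phi_{N(t)}$ at the time $\sigma$ when the chain, started at $n+1$, first reaches $n$. This gives $\phi_{n+1}\ge r\phi_n$ with $r=\mathbb E\,e^{-\psi\sigma}$. Conditioning on the first step determines $r$:

$$
r\le\frac{\phi_{n+1}}{\phi_n}\le1,\qquad \psi=\frac{\mu(1-r)(1-pr)}{r}\ge\mu(1-r)^2. \tag{S13}
$$

Therefore $\mathcal E\equiv p\mu\sum_n\pi_n(\phi_{n+1}-\phi_n)^2\le\psi$. First-order perturbation theory gives $k\psi'=2(\psi+\mathcal E)$, and so

$$
2\psi\le k\psi'\le4\psi. \tag{S14}
$$

Let $K$ be the inverse function of $\psi$, and define

$$
J(t)=\max_{k>0}\,[k\ell-t\psi(k)]=\max_{s>0}\,[\ell K(s)-st].
$$

The root $t_*$ of $J=m$ is the maximum in Eq. (11). It satisfies $t_*\ge\ell^2/(4D_1m)$, which gives (c). At the maximizer $s_0$, Eq. (S14) gives

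$$
J/3\le s_0t=-tJ'\le J,\qquad 4J/3\le\ell K(s_0)\le2J. \tag{S15}
$$

So (b) holds with $\Sigma=m/6$. Equation (S1) and $\langle1,e^{tH}1\rangle\le e^{t\psi}$ give $F\le e^{-J}$. Only the lower bound on $F$ remains.

*Crossing one block.* Put $b=-\ln(1-p)$, and divide the distance into $\mathcal N=\lceil\epsilon^{-2}\rceil$ blocks of length $h=\ell/\mathcal N$. Then $\mathcal Nb\le2\epsilon m$. Start with $N=1$. Let $U$ be the passage time to $h$ if $N=1$ at that moment, and let $U=\infty$ otherwise.

Change measure with the martingale $e^{kX-\psi t}\phi_{N(t)}/\phi_1$, which is the usual Doob transform [24]. Then $e^{kh}\,\mathbb E\,e^{-\psi U}$ is the new probability that $N=1$ at the passage.

Under the new measure, use $A$ as the clock. The position is then a Brownian motion with drift $2k$, so the passage is certain. The size is an independent reversible chain with stationary weights proportional to $\pi_n\phi_n^2D_n$. By the spectral theorem, the return probability of a reversible chain is at least the stationary weight of the starting state. For state 1 this weight is at least $1-p$, because $\phi_n^2D_n$ is non-increasing. Thus $\chi(s)=-\ln\mathbb E\,e^{-sU}$ satisfies

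$$
\ell K(s)\le\mathcal N\chi(s)\le\ell K(s)+\mathcal Nb. \tag{S16}
$$

*Joining the blocks.* By the strong Markov property,

$$
F(t)\ge(1-p)\,P(U_1+\dots+U_{\mathcal N}\le t),
$$

where the $U_i$ are independent copies of $U$. Suppose that $m/2\le J(t)\le3m$. By Eq. (S16), the maximum $\tilde J$ of $\mathcal N\chi(s)-st$ lies in $[J,J+\mathcal Nb]$. It is attained at some $s>0$, because $\mathcal Nb\le J/2$.

At this $s$ we have $\ell K(s)-st\ge J/2$. Equations (S14) and (S15) turn the consequence $\ell K(s)\ge J/2$ into $s\ge4^{-4}s_0$, and the consequence $\ell K(s)\ge st$ into $s\le36s_0$. Hence $st\asymp m$ and $\mathcal N\chi(s)=O(m)$.

Tilt each $U_i$ by $e^{\chi-sU_i}$. The sum then has mean $\mathcal N\chi'(s)=t$. The tilted tail obeys $\tilde P(sU>x)\le e^{\chi-x}$, so $\tilde{\mathbb E}(sU)^2\le(\chi+2)^2$. By Chebyshev's inequality, the sum lies within

$$
\Delta t=\sqrt{2\mathcal N}\,(\chi+2)/s
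$$

of $t$ with tilted probability at least $1/2$. Moreover $s\,\Delta t=O(m/\sqrt{\mathcal N}+\sqrt{\mathcal N})=O(\epsilon m)$, so $\Delta t=O(\epsilon t)$. Undoing the tilt gives

$$
F(t+\Delta t)\ge\tfrac12(1-p)\,e^{-\tilde J-s\Delta t}\ge e^{-J(t)-O(\epsilon m)}.
$$

By Eq. (S15), a relative change $O(\epsilon)$ in $t$ changes $J$ by $O(\epsilon m)$. So (a) holds with $R=O(\epsilon m)$, and the Lemma proves Eq. (11).

*The three regimes.* Let $\bar D(z)=(1-z)\sum_nz^{n-1}D_n$. This function is decreasing, and $\bar D(p)=D_{\rm av}$. We claim that

$$
\tfrac12k^2\bar D(pr)\le\psi\le k^2\bar D(pr). \tag{S17}
$$

Summing the eigenvalue equation against $\pi$ gives $\psi=k^2\sum\pi_n\phi_nD_n/\sum\pi_n\phi_n$. Since $\phi_n/r^n$ is non-decreasing and $D_n$ is decreasing, the upper bound follows. The trial vector $f_n\propto r^n$ gives $\psi\ge k^2\bar D(pr^2)-p\mu(1-r)^2$. With Eq. (S13), this yields the lower bound.

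Put $v=\mu t_*/m$. By Eq. (S15), the optimal $k$ lies in $[4m/3\ell,\,2m/\ell]$. By Eqs. (S14) and (S15), $\psi\asymp\mu/v$ on that whole interval. Equations (S13) and (S17) therefore read

$$
\frac{(1-r)(1-pr)}{r}\asymp\frac1v,\qquad v\asymp\frac{yD_1}{\bar D(pr)}.
$$

- If $v\ll1$, the trial vector supported on $n=1$ gives $\psi\ge k^2D_1-p\mu$. Hence $\psi\simeq k^2D_1$ and $t_*\simeq\ell^2/(4D_1m)$.
- If $v\gg(1-p)^{-2}$, then $1-r\ll1-p$. Since $\bar D(pr)\le D_{\rm av}(1-pr)/(1-p)$, we get $\psi\simeq k^2D_{\rm av}$ and $t_*\simeq t_G$.
- If $1\ll v\ll(1-p)^{-2}$, then $1-pr\asymp v^{-1/2}$. As $z\to1$, $\bar D(z)/D_1$ is of order $(1-z)^\alpha$ for $\alpha<1$, and of order $(1-z)|\ln(1-z)|$ for $\alpha=1$. Thus $v\asymp y\,v^{\alpha/2}$ or $v\asymp y\sqrt v/\ln v$, respectively. Solving for $v$ gives Eq. (12).

### S6. Other geometries

Fix a domain, a starting point and a target. Let $\Phi(a)$ be the probability that a searcher of unit diffusivity arrives by time $a$, so that $F(t)=\mathbb E\,\Phi(A(t))$. Assume that

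$$
\lim_{a\to0}a\ln\Phi(a)=-\ell^2/4,\qquad 1-\Phi(a)=O(a^{-\eta})\ \text{ for some }\eta>0 .
$$

The first assumption is the standard geodesic estimate, established in many settings in Ref. [10]. For each $\delta\in(0,1)$ there is then a constant $c_\delta>0$ such that, for all $a>0$,

$$
c_\delta\,\mathrm{erfc}\frac{(1+\delta)\ell}{\sqrt{4a}}\le\Phi(a)\le c_\delta^{-1}\,\mathrm{erfc}\frac{(1-\delta)\ell}{\sqrt{4a}} .
$$

The constant is absorbed in $R$. Condition (c) follows as in Eq. (S2), with exponent $\min(\eta,1/4)$. The two halves of the proof of the Lemma then give

$$
[1-o(1)]\,t_*\big((1-\delta)\ell\big)\le\mathbb E[T_M]\le[1+o(1)]\,t_*\big((1+\delta)\ell\big),
$$

and likewise for the other moments.

In Eqs. (7), (9) and (10), replacing $\ell$ by $(1\pm\delta)\ell$ changes the result by a factor $1+O(\delta)$. The same holds in Eq. (11), where $\partial\ln t_*/\partial\ln\ell=k\ell/(\psi t_*)\le4$ by Eq. (S14). Letting $\delta\to0$ proves the statement in the main text.
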